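\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Lp}{\mathrm{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\df}{\overset{\mathrm{def}}{=}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries A short proof of the complete contractivity of $2$-contractive projections on noncommutative $\Lp^p$-spaces}
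\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arhancet recently proved that a $2$-contractive projection on a tracial noncommutative $\Lp^p$-space, $1<p<\infty$, $p\neq2$, is completely contractive if $p=4$ or if its rank is finite. In the latter case, for $p>2$, he described its range by a ternary ring of operators. We give a short proof of these results, using only the first derivative of the norm, polarization and the spectral theorem. The key point is that an inclusion $cY\subset Yd$ between finite-dimensional spaces is linear in $c$ and survives raising $c$ and $d$ to a common power. With imaginary powers, the same idea removes the assumptions on the rank and on the algebra: every $2$-contractive projection on a Haagerup $\Lp^p$-space, $1<p<\infty$, $p\neq 2$, is completely contractive and contractively decomposable.
\end{abstract}

\tableofcontents

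\section{Introduction}

A contractive projection on a classical $\Lp^p$-space, $1<p<\infty$, $p\neq2$, is a weighted conditional expectation, by a theorem going back to Ando \cite{And66}. On Schatten spaces there are other examples, such as the symmetrization of matrices, and they were classified by Arazy and Friedman \cite{ArF92}. From this classification, Le Merdy, Ricard and Roydor \cite{LRR09} deduced that a $2$-contractive projection on a Schatten space is completely contractive.

No such classification is available for a general von Neumann algebra $\cM$. Structure theorems are known under order assumptions, namely for $2$-positive contractive projections \cite{ArR24} and for contractively decomposable projections \cite{Arh24,Bof26}. Arhancet \cite{Arh26a} has now obtained the following theorem, in which only norm conditions appear. We write $Y$ for the range of the projection $P$, $Y^\sharp$ for the range of its adjoint, and $e,f$ for the left and right supports of $Y$.

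\begin{thm}[{\cite[Theorems 6.3 and 8.8, Corollary 8.10]{Arh26a}}]
\label{thm-A}
Let $\cM$ be a von Neumann algebra with a normal semifinite faithful trace. Suppose that $1<p<\infty$ with $p\neq2$, and let $P$ be a bounded projection on $\Lp^p(\cM)$.
\begin{enumerate}
\item If $p=4$, then $P$ is $2$-contractive if and only if $YY^*Y\subset Y^\sharp$, if and only if $P$ is completely contractive.
\item If $P$ is $2$-contractive and has finite rank, then $P$ is completely contractive.
\item If moreover $p>2$ and $P\neq0$, then there exist a finite-dimensional ternary ring of operators $\cV\subset e\cM f$ with supports $e,f$, and $h\in\Lp^p(\cM)_+$ with support $e$ commuting with $\cV\cV^*$, such that $Y=h\cV$ and $Y^\sharp=h^{p-1}\cV$.
\end{enumerate}
\end{thm}

In \cite{Arh26a}, the second assertion is deduced from the third. The proof of the third passes through a relative modular group, a weighted Hilbert space projection, a von Neumann algebra of normalized weights and a factorization of the density. We show that none of these constructions is needed.

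Here is the argument for the second assertion. There is a positive operator $k$ with $Y^\sharp=Yk^{p-2}$. Let $u\in Y$ and $X\in\M_n(Y)$. Starting from an inclusion given by $2$-contractivity, we obtain successively
\begin{align*}
|u^*|^{p-2}\,Y&\subset Yk^{p-2},\\
uu^*\,Y&\subset Yk^2 &&\text{by taking the power } \tfrac{2}{p-2},\\
XX^*\,\M_n(Y)&\subset\M_n(Y)k^2 &&\text{by polarization},\\
|X^*|^{p-2}\,\M_n(Y)&\subset\M_n(Y)k^{p-2}=\M_n(Y^\sharp) &&\text{by taking the power } \tfrac{p-2}{2}.
\end{align*}
By H\"older's inequality, the last line implies that $P$ is $n$-contractive. The changes of power are justified by one elementary lemma, which also gives the third assertion.

The same scheme applies in infinite rank, a case left open in \cite[Remark 8.11]{Arh26a}.

\begin{thm}
\label{thm-B}
Let $\cM$ be any von Neumann algebra and suppose that $1<p<\infty$ with $p\neq2$. Every $2$-contractive projection $P$ on the Haagerup space $\Lp^p(\cM)$ is completely contractive and contractively decomposable. If $\cM$ is $\sigma$-finite and $P\neq0$, then $\Ran P$ is completely isometric to the rectangular $\Lp^p$-space of a $\mathrm{W}^*$-ternary ring of operators.
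\end{thm}

This contains the other structural results of \cite{Arh26a} on projections. Decomposability and the rectangular description are proved there for $p=4$ and $\dim\cM<\infty$. For $p=2m$, complete contractivity is derived there from $\lceil 2m/3\rceil$-contractivity. To our knowledge, Theorem~\ref{thm-B} is new.

Several ingredients are borrowed, and we reprove them. Lemma~\ref{lem-symmetry} and the identity $Y^\sharp=Yk^{p-2}$ are \cite[Propositions 8.1 and 8.2]{Arh26a}. Lemma~\ref{lem-Holder} is the easy half of the classical duality criterion \cite{And66,Cal75}. The eigenvectors of Lemma~\ref{lem-powers} appear, for one pair of densities and for imaginary powers, in the proof of \cite[Theorem 8.3]{Arh26a}. What we add is to change the power for every $u\in Y$, which allows polarization before any ternary structure is known, and to change it back at the matrix level.

\paragraph{Organization of the paper}
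Section~\ref{sec-prelim} fixes the notation. Section~\ref{sec-first} contains two first order lemmas and settles the case $p=4$. Section~\ref{sec-finite} completes the proof of Theorem~\ref{thm-A}. Section~\ref{sec-general} proves Theorem~\ref{thm-B}. It is independent of Section~\ref{sec-finite} and is the only place where modular theory is used.

\section{Preliminaries}
\label{sec-prelim}

Sections~\ref{sec-prelim} and \ref{sec-first} apply both to tracial and to Haagerup $\Lp^p$-spaces, and $\Tr$ denotes the trace or Haagerup's trace functional. We refer to \cite{PiX03,Ter81} for background.

\paragraph{Supports}
Products are taken in the $*$-algebra of measurable operators. We write $s_\ell(x)$ and $s_r(x)$ for the left and right supports of $x$, and $s(x)$ if $x\geq0$. The supports of a subspace are the joins of the supports of its elements. If $xy=0$, then $s_r(x)y=0$ and $xs_\ell(y)=0$. Hence a positive operator $d$ can be \emph{cancelled}: $x\mapsto dx$ is injective on the operators with $s_\ell(x)\leq s(d)$, and similarly on the right.

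\paragraph{Projections}
Let $1<p<\infty$ and $\frac1p+\frac1{p^*}=1$. For a bounded projection $P$ on $\Lp^p(\cM)$, the adjoint projection $P^\dagger$ on $\Lp^{p^*}(\cM)$ is defined by $\Tr(x^*P^\dagger(\eta))=\Tr(P(x)^*\eta)$. We put
\[
Y\df\Ran P,\qquad Y^\sharp\df\Ran P^\dagger,\qquad e\df s_\ell(Y),\qquad f\df s_r(Y).
\]
Let $P_n$ be the entrywise action of $P$ on $\Lp^p(\M_n(\cM))$. The projection $P$ is $n$-contractive if $\|P_n\|\leq1$, and completely contractive if this holds for all $n$. Since $(P_n)^\dagger=(P^\dagger)_n$, these properties hold for $P$ exactly when they hold for $P^\dagger$.

\paragraph{Ternary rings of operators}
A ternary ring of operators (TRO) is a closed subspace $\cV$ of a von Neumann algebra with $\cV\cV^*\cV\subset\cV$. It is a $\mathrm W^*$-TRO if it is weak* closed. Products $xy^*$ are recovered from products $uu^*$ by the polarization identity
\begin{equation}
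\label{polar}
xy^*=\frac14\sum_{j=0}^3\ii^j(x+\ii^jy)(x+\ii^jy)^*.
\end{equation}

\paragraph{Smoothness}
For $1<q<\infty$, the space $\Lp^q(\cM)$ is smooth \cite[Corollary 5.2]{PiX03}. The norming functional of a nonzero $H\geq0$ is a multiple of $H^{q-1}$. Thus
\begin{equation}
\label{derivative}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0^+}\Tr\big((H+tK)^q\big)=q\Tr(H^{q-1}K),\qquad H,K\in\Lp^q(\cM)_+.
\end{equation}

\section{First order geometry}
\label{sec-first}

In this section, $2<p<\infty$ and $P$ is a bounded projection on $\Lp^p(\cM)$.

\begin{lemma}
\label{lem-symmetry}
Suppose that $P$ is $2$-contractive. For any $u\in Y$ and any $x\in\Lp^p(\cM)$, we have
\[
P^\dagger\big(|u^*|^{p-2}x\big)=|u^*|^{p-2}P(x)\quad\text{and}\quad P^\dagger\big(x|u|^{p-2}\big)=P(x)|u|^{p-2}.
\]
In particular, $|u^*|^{p-2}Y\subset Y^\sharp$ and $Y|u|^{p-2}\subset Y^\sharp$.
\end{lemma}

\begin{proof}
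Put $c=|u^*|^{p-2}$. Applying $P_2$ to $\left[\begin{smallmatrix}u&\sqrt t\,x\\0&0\end{smallmatrix}\right]$ gives
\[
\Tr\big((uu^*+tP(x)P(x)^*)^{p/2}\big)\leq\Tr\big((uu^*+txx^*)^{p/2}\big),\qquad t\geq0,
\]
with equality at $t=0$. By \eqref{derivative}, we get $\|c^{1/2}P(x)\|_2\leq\|c^{1/2}x\|_2$. Taking $x=y+\lambda w$ with $y\in Y$, $w\in\Ker P$ and $\lambda\in\mathbb C$ arbitrary, we see that $c^{1/2}Y$ is orthogonal to $c^{1/2}\Ker P$ in $\Lp^2(\cM)$. Hence
\[
\Tr(P(z)^*cx)=\Tr(P(z)^*cP(x))=\Tr(z^*cP(x)),\qquad x,z\in\Lp^p(\cM).
\]
This is the first identity. The second follows in the same way from a column.
\end{proof}

\begin{lemma}
\label{lem-Holder}
If $|X^*|^{p-2}X\in\M_n(Y^\sharp)$ for any $X\in\M_n(Y)$, then $P$ is $n$-contractive.
\end{lemma}

\begin{proof}
Let $W\in\Lp^p(\M_n(\cM))$, $X=P_n(W)$ and $\eta=|X^*|^{p-2}X$. Since $P_n^\dagger(\eta)=\eta$, H\"older's inequality gives
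$\|X\|_p^p=\Tr(X^*\eta)=\Tr(W^*\eta)\leq\|W\|_p\|X\|_p^{p-1}$.
\end{proof}

The case $p=4$ follows at once. The argument is a rearrangement of \cite[Propositions 6.7 and 6.8]{Arh26a} which needs neither duality mappings nor the Jordan triple product.

\begin{proof}[Proof of Theorem~\ref{thm-A}, first assertion]
If $P$ is $2$-contractive, then $uu^*Y\subset Y^\sharp$ for any $u\in Y$ by Lemma~\ref{lem-symmetry}, so $YY^*Y\subset Y^\sharp$ by \eqref{polar}. This inclusion gives $XX^*X\in\M_n(Y^\sharp)$ for any $X\in\M_n(Y)$, hence complete contractivity by Lemma~\ref{lem-Holder}. The remaining implication is trivial.
\end{proof}

\section{Projections of finite rank}
\label{sec-finite}

In this section, $\cM$ carries a normal semifinite faithful trace and $2<p<\infty$.

\subsection{Change of power}

\begin{lemma}
\label{lem-powers}
Let $k\in\Lp^p(\cM)_+$ and let $Z$ be a finite-dimensional subspace of $\Lp^p(\cM)s(k)$. Let $c$ be a positive measurable operator such that $cZ\subset Zk^\gamma$ for some $\gamma>0$. Then $Z$ has a basis of vectors $z$, each with a scalar $\lambda\geq0$ such that
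\[
c^\theta z=\lambda^\theta zk^{\gamma\theta}\quad\text{for any }\theta>0.
\]
In particular, $c^\theta Z\subset Zk^{\gamma\theta}$ for any $\theta>0$.
\end{lemma}

\begin{proof}
By cancellation, the equation $cz=T(z)k^\gamma$ defines a linear map $T\colon Z\to Z$. Put $e_n=\mathbf 1_{[0,n]}(c)$ and $f_n=\mathbf 1_{[1/n,n]}(k)$. Since $f_n$ has finite trace and $p>2$, the map $J_n(z)\df e_nzf_n$ sends $Z$ into the Hilbert space $e_n\Lp^2(\cM)f_n$. The kernels of the maps $J_n$ decrease to $\{0\}$, so $J_n$ is injective for large $n$.

On this Hilbert space, $A_n(\xi)\df(ce_n)\,\xi\,(k^{-\gamma}f_n)$ is a product of two commuting bounded positive operators. So $A_n$ is positive and $A_n^\theta(\xi)=(c^\theta e_n)\,\xi\,(k^{-\gamma\theta}f_n)$. By the definition of $T$, we have $A_nJ_n=J_nT$. Thus $T$ is similar to a restriction of a positive operator, and is diagonalizable with eigenvalues $\lambda\geq0$.

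If $T(z)=\lambda z$, then $A_n^\theta J_n(z)=\lambda^\theta J_n(z)$, that is, $e_n(c^\theta z-\lambda^\theta zk^{\gamma\theta})f_n=0$. This holds for all $n$, and $e_n\uparrow1$, $f_n\uparrow s(k)$. The result follows.
\end{proof}

\subsection{Complete contractivity}

\begin{proof}[Proof of Theorem~\ref{thm-A}, second assertion]
Replacing $P$ by $P^\dagger$ if necessary, we may assume that $p>2$. Let $x_1,\ldots,x_m$ be a basis of $Y$ and put $k\df\big(\sum_j|x_j|^{p-2}\big)^{1/(p-2)}$. Then $k\in\Lp^p(\cM)_+$ and $s(k)=f$. Lemma~\ref{lem-symmetry} gives $Yk^{p-2}\subset Y^\sharp$. Both spaces have dimension $m$, so
\begin{equation}
\label{dual-range}
Y^\sharp=Yk^{p-2}.
\end{equation}
For any $u\in Y$, Lemma~\ref{lem-symmetry} now reads $|u^*|^{p-2}Y\subset Yk^{p-2}$. Lemma~\ref{lem-powers} with $\theta=\frac2{p-2}$ turns this into $uu^*Y\subset Yk^2$. By \eqref{polar}, we obtain
\begin{equation}
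\label{ternary}
YY^*Y\subset Yk^2.
\end{equation}
Let $X\in\M_n(Y)$ and $k_n=1_n\otimes k$. Applied entrywise, \eqref{ternary} gives $XX^*\M_n(Y)\subset\M_n(Y)k_n^2$. Lemma~\ref{lem-powers} in $\M_n(\cM)$, with $\theta=\frac{p-2}2$, yields
\[
|X^*|^{p-2}X\in\M_n(Y)k_n^{p-2}\overset{\eqref{dual-range}}{=}\M_n(Y^\sharp).
\]
We conclude with Lemma~\ref{lem-Holder}.
\end{proof}

\subsection{Ternary structure of the range}

\begin{proof}[Proof of Theorem~\ref{thm-A}, third assertion]
We keep the preceding notation and put $g\df\big(\sum_jx_jx_j^*\big)^{1/2}$, whose support is $e$. Since $x_jx_j^*\leq g^2$, we can write $x_j=gv_j$ with $v_j\in e\cM f$. Cancelling $g$ gives $\sum_jv_jv_j^*=e$. Let $\cV$ be the span of the $v_j$ and $\cA\df\Span\cV\cV^*$. Then $Y=g\cV$, and $\cV$ has supports $e$ and $f$.

By \eqref{ternary} we have $g^2Y\subset Yk^2$, hence $gY\subset Yk$ by Lemma~\ref{lem-powers}. By dimension, both inclusions are equalities. After cancelling $g$, the same lemma provides a basis $(w_j)$ of $\cV$ with $gw_j=\lambda_jw_jk$. Here $\lambda_j>0$ because $gw_j\neq0$. Therefore
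\[
w_iw_j^*g=\lambda_jw_ikw_j^*=\frac{\lambda_j}{\lambda_i}\,gw_iw_j^*,
\]
so that $\cA g=g\cA$. Consequently,
\[
g^3\cA\cV=g\cA g^2\cV\subset\Span YY^*Y\overset{\eqref{ternary}}{\subset}Yk^2=g^2Y=g^3\cV.
\]
Cancelling $g^3$, we get $\cA\cV\subset\cV$. Thus $\cV$ is a TRO and $\cA$ is a finite-dimensional $\mathrm C^*$-algebra with unit $e$.

Choose a finite group $G$ of unitaries spanning $\cA$, for instance the signed permutation matrices in each block. The operator $h\df\sum_{w\in G}wgw^*$ commutes with $\cA$ and belongs to $g\cA$. Its support is $e$, since $h\geq g$. We have $h\cV\subset g\cV=Y$, hence $Y=h\cV$ by dimension. Finally, $hY\subset g\cA g\cV\subset gY=Yk$. Lemma~\ref{lem-powers} and \eqref{dual-range} give $h^{p-1}\cV=h^{p-2}Y\subset Y^\sharp$, and the dimensions are again equal.
\end{proof}

\section{Projections of arbitrary rank}
\label{sec-general}

From now on, $\cM$ is arbitrary and $\Lp^p(\cM)$ is Haagerup's space. Imaginary powers of a positive operator are taken on its support.

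\subsection{Modular groups and conditional expectations}

Let $\cR$ be a von Neumann algebra, let $D\in\Lp^1(\cR)_+$ have support $1$ and put $\varphi=\Tr(D\,\cdot)$. Let $1\leq q<\infty$. We use the following standard facts, see \cite[Chapter II]{Ter81}, \cite[Sections 1 and 2]{JuX03} and, for the existence of $\E$, \cite[Theorem IX.4.2]{Tak03}.

\begin{enumerate}
\item[(F1)] The formula $\sigma_t(x)=D^{\ii t}xD^{-\ii t}$ defines the modular group of $\varphi$ on $\cR$. It also defines isometries of $\Lp^q(\cR)$, which preserve $\Tr$ when $q=1$. If $\cR_a$ is the set of entire elements of $\cR$, then $\cR_aD^{1/q}$ is dense in $\Lp^q(\cR)$, and $D^\gamma x=\sigma_{-\ii\gamma}(x)D^\gamma$ for $x\in\cR_a$ and $\gamma>0$.

\item[(F2)] Let $\cS\subset\cR$ be a unital von Neumann subalgebra invariant under $\sigma$. Then $\Lp^q(\cS)$ identifies with the set of elements of $\Lp^q(\cR)$ affiliated with the von Neumann algebra generated by $\cS$ and the $D^{\ii t}$. This respects products, powers and polar decompositions, and $D\in\Lp^1(\cS)$. For $d\in\Lp^q(\cS)_+$, the closures of $\cS d$ and $d\cS$ are $\Lp^q(\cS)s(d)$ and $s(d)\Lp^q(\cS)$.

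\item[(F3)] In this situation, the $\varphi$-preserving conditional expectation $\E=\E_\infty$ onto $\cS$ induces completely positive and completely contractive projections $\E_q$ from $\Lp^q(\cR)$ onto $\Lp^q(\cS)$. We have $\E_q^\dagger=\E_{q^*}$, and $\E_q(xzy)=x\E_{q_0}(z)y$ for $x\in\Lp^{q_1}(\cS)$, $z\in\Lp^{q_0}(\cR)$, $y\in\Lp^{q_2}(\cS)$ with $\frac1q=\frac1{q_0}+\frac1{q_1}+\frac1{q_2}$.
\end{enumerate}

We also use the theorem of Cohen and Sullivan \cite[Theorem 6]{CoS70}: two contractive projections with the same range on a smooth Banach space are equal.

A bounded map $T$ on $\Lp^p(\cM)$ is contractively decomposable if it is the upper-right entry of a completely positive map on $\Lp^p(\M_2(\cM))$ which acts entrywise and has contractive diagonal entries. Let $\cV$ be a $\mathrm W^*$-TRO whose linking algebra
\[
\mathrm R(\cV)\df\begin{bmatrix}\overline{\Span}^{\,\mathrm w^*}\cV\cV^*&\cV\\ \cV^*&\overline{\Span}^{\,\mathrm w^*}\cV^*\cV\end{bmatrix}
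\]
is $\sigma$-finite. The rectangular $\Lp^p$-space of $\cV$ is the upper-right corner of $\Lp^p(\mathrm R(\cV))$, see \cite{Arh24}.

\subsection{Modular invariance of the range}
\label{sec-invariance}

In this subsection and the next one, $2<p<\infty$, $r\df\frac p{p-2}$, and $P$ is a nonzero $2$-contractive projection whose supports $e$ and $f$ are $\sigma$-finite. Choose a sequence $(x_j)$ in $Y$ whose left and right supports have joins $e$ and $f$, scaled so that $\sum_j\|x_j\|_p^{p-2}<\infty$. The elements
\[
a\df\sum_j|x_j^*|^{p-2}\quad\text{and}\quad b\df\sum_j|x_j|^{p-2}
\]
of $\Lp^r(\cM)_+$ have supports $e$ and $f$. By Lemma~\ref{lem-symmetry}, we have $P^\dagger(ax)=aP(x)$ and $P^\dagger(xb)=P(x)b$ for any $x\in\Lp^p(\cM)$. Finally, we put $\pi\df\diag(e,f)$ and $\cR\df\pi\M_2(\cM)\pi$.

The next lemma replaces Lemma~\ref{lem-powers} and extends \cite[Corollary 8.4]{Arh26a} to infinite rank. Its proof is the periodicity argument familiar from the theory of KMS states \cite[Chapter VIII]{Tak03}. Compare the fact that GNS-symmetric Markov maps commute with the modular group \cite[Proposition 2.2]{Wir22}.

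\begin{lemma}
\label{lem-modular}
Let $c\in\Lp^r(\cM)_+$ have support $e$ and satisfy $P^\dagger(cx)=cP(x)$ for any $x\in\Lp^p(\cM)$. Then $c^{\ii t}Yb^{-\ii t}=Y$ for any $t\in\mathbb R$.
\end{lemma}

\begin{proof}
Put $\rho_t(x)=c^{\ii t}xb^{-\ii t}$. This is the action of $\sigma_{t/r}$ on the upper-right corner, for the density $D=\diag(c^r,b^r)$ on $\cR$. Let $E_0$ be the set of elements $x=vb^{r/p}$ with $v\in e\cM f$ entire for $\rho$. By (F1), $E_0$ is dense in $E\df e\Lp^p(\cM)f$. Moreover, the function $x(z)\df\rho_z(v)b^{r/p}$ is an entire extension of $t\mapsto\rho_t(x)$, is bounded on horizontal strips, and satisfies
\begin{equation}
\label{KMS}
c\,x(z)=x(z-\ii)\,b,\qquad z\in\mathbb C.
\end{equation}
Applying $P^\dagger$, we obtain $cP(x(z))=P(x(z-\ii))b$.

For $x,y\in E_0$, consider the entire function $F(z)\df\Tr\big(y(\bar z)^*P(x(z))b\big)$. The last identity, followed by \eqref{KMS} for $y$ at the point $\bar z+\ii$, gives
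\[
F(z-\ii)=\Tr\big(y(\bar z+\ii)^*\,c\,P(x(z))\big)=\Tr\big(b\,y(\bar z)^*P(x(z))\big)=F(z).
\]
So $F$ is bounded on $\mathbb C$, hence constant. For real $t$, the equality $F(t)=F(0)$ reads
\[
\Tr\big(y^*\rho_{-t}P\rho_t(x)\,b\big)=\Tr\big(y^*P(x)\,b\big).
\]
By density in $y$ and cancellation of $b$, we get $\rho_{-t}P\rho_t(x)=P(x)$. By density in $x$, the map $P|_E$ commutes with the group $\rho$. Its range is $Y$, and the lemma follows.
\end{proof}

\subsection{The ternary ring of operators and the conditional expectation}

Consider the algebra of left multipliers
\[
\cN\df\{m\in e\cM e: mY\subset Y\text{ and }m^*Y\subset Y\}.
\]
It is weak* closed because $Y$ is weakly closed, so it is a unital von Neumann subalgebra of $e\cM e$. Lemma~\ref{lem-modular} with $c=a$ shows that $a^{\ii t}\cN a^{-\ii t}=\cN$. Thus (F2) and (F3) apply to $\cN\subset e\cM e$ with the density $a^r$.

\begin{prop}
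\label{prop-products}
We have $YY^*\subset\Lp^{p/2}(\cN)$.
\end{prop}

\begin{proof}
Let $u\in Y$. By Lemma~\ref{lem-symmetry}, both $a$ and $c\df a+|u^*|^{p-2}$ satisfy the assumptions of Lemma~\ref{lem-modular}. Hence the Connes cocycle $c^{\ii t}a^{-\ii t}$, a unitary of $e\cM e$, satisfies
\[
c^{\ii t}a^{-\ii t}Y=c^{\ii t}(a^{-\ii t}Yb^{\ii t})b^{-\ii t}=Y.
\]
So $c^{\ii t}\in\cN a^{\ii t}$ for all $t$, and $c\in\Lp^r(\cN)$ by (F2). Therefore $|u^*|^{p-2}=c-a\in\Lp^r(\cN)$. Taking the power $\frac2{p-2}$ gives $uu^*\in\Lp^{p/2}(\cN)$, and we conclude with \eqref{polar}.
\end{proof}

\begin{prop}
\label{prop-TRO}
Put $g\df a^{r/p}$. The space $\cV\df\{v\in e\cM f:gv\in Y\}$ is a $\mathrm W^*$-TRO with supports $e,f$, and $g\cV$ is dense in $Y$. Moreover, $a^{\ii t}\cV b^{-\ii t}=\cV$ for any $t\in\mathbb R$.
\end{prop}

\begin{proof}
The space $\cV$ is weak* closed, and its invariance follows from Lemma~\ref{lem-modular}. Since $\cN g$ is dense in $\Lp^p(\cN)$, an element $v\in e\cM f$ belongs to $\cV$ if and only if $\Lp^p(\cN)v\subset Y$. In particular, $\cN\cV\subset\cV$.

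For $v,w\in\cV$, Proposition~\ref{prop-products} gives $gvw^*g\in\Lp^{p/2}(\cN)$. By (F3), this element equals $g\E(vw^*)g$, where $\E$ is the expectation onto $\cN$. Cancelling $g$, we obtain $vw^*\in\cN$. Hence $\cV\cV^*\cV\subset\cV$.

Let $u\in Y$, with polar decomposition $u=|u^*|w$. Since $|u^*|\in\Lp^p(\cN)$, (F2) gives
\[
\Lp^p(\cN)w=\Lp^p(\cN)s(|u^*|)w\subset\overline{\cN u}\subset Y.
\]
Thus $w\in\cV$. It follows that the supports of $\cV$ are $e$ and $f$, and that $u\in\Lp^p(\cN)\cV\subset\overline{g\cN\cV}=\overline{g\cV}$.
\end{proof}

We now identify $P$, in the way this is done in \cite[Proposition 6.16]{Arh26a} for $p=4$ in finite dimension. By Proposition~\ref{prop-TRO}, the linking algebra $\mathrm R(\cV)$ is a von Neumann subalgebra of $\cR$ containing $\diag(e,0)$ and $\diag(0,f)$. It is invariant under the modular group of $D\df\diag(a^r,b^r)$. Let $\E_p$ be the projection onto $\Lp^p(\mathrm R(\cV))$ given by (F3).

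\begin{prop}
\label{prop-expectation}
The space $Y$ is the upper-right corner of $\Lp^p(\mathrm R(\cV))$, and $P$ is the upper-right entry of the map $\Phi(X)\df\E_p(\pi X\pi)$ on $\Lp^p(\M_2(\cM))$. In particular, $P$ is completely contractive and contractively decomposable.
\end{prop}

\begin{proof}
By (F2), $\Lp^p(\mathrm R(\cV))$ is the closure of $D^{1/p}\mathrm R(\cV)$. Its upper-right corner is therefore $\overline{g\cV}=Y$. The projection $\Phi$ is completely positive and completely contractive. It acts entrywise because $\E_p$ is $\mathrm R(\cV)$-bimodular. So its upper-right entry is a completely contractive and contractively decomposable projection onto $Y$. By the Cohen--Sullivan theorem, this entry is $P$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Suppose first that $p>2$. If $\cM$ is $\sigma$-finite, Proposition~\ref{prop-expectation} gives all the assertions.

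For general $\cM$, let $I$ be a finite subset of $Y$. The operators $a_I=\sum_{u\in I}|u^*|^{p-2}$ and $b_I=\sum_{u\in I}|u|^{p-2}$ have $\sigma$-finite supports $e_I$ and $f_I$. Put $C_I(x)=e_Ixf_I$. If $e_Ix=0$, then $a_IP(x)=P^\dagger(a_Ix)=0$ by Lemma~\ref{lem-symmetry}, so $e_IP(x)=0$. Likewise, $xf_I=0$ implies $P(x)f_I=0$. Since
\[
x-C_I(x)=(1-e_I)x+e_Ix(1-f_I),
\]
we deduce that $C_IP=C_IPC_I$. Hence $C_IP$ is a $2$-contractive projection with $\sigma$-finite supports. By Proposition~\ref{prop-expectation}, it is completely contractive and contractively decomposable.

We have $C_IP(x)=P(x)$ as soon as $P(x)\in I$. So $C_IP\to P$ pointwise as $I$ increases, and $P$ is completely contractive. By reflexivity, the diagonal entries of the completely positive maps decomposing $C_IP$ converge along a subnet to contractions, in the weak operator topology. Positive cones being weakly closed, $P$ is contractively decomposable.

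If $p<2$, we apply the above to $P^\dagger$. Complete contractivity and contractive decomposability pass to adjoints. If $\cM$ is $\sigma$-finite, then $P^\dagger$ is the upper-right entry of $X\mapsto\E_{p^*}(\pi X\pi)$, where $\pi$, $\cV$ and $\E$ are attached to $P^\dagger$. By (F3), $P$ is the upper-right entry of $X\mapsto\E_p(\pi X\pi)$. Its range is thus the upper-right corner of $\Lp^p(\mathrm R(\cV))$.
\end{proof}

\begin{remark}
Let $p=2m$ with $m\geq2$. The algebraic criterion of \cite[Theorems 7.1 and 7.3]{Arh26a} now holds at level $2$: a bounded projection $P$ is $2$-contractive if and only if
\[
y_1y_2^*y_3\cdots y_{2m-2}^*y_{2m-1}\in Y^\sharp,\qquad y_1,\ldots,y_{2m-1}\in Y.
\]
This condition is sufficient by Lemma~\ref{lem-Holder}. Conversely, if $P$ is $2$-contractive, then so is $P_m$ by Theorem~\ref{thm-B}. Lemma~\ref{lem-symmetry} then gives $(XX^*)^{m-1}X\in\M_m(Y^\sharp)$ for any $X\in\M_m(Y)$. The product above is the $(1,m)$ entry of this matrix when $X_{jj}=y_{2j-1}$, $X_{j+1,j}=y_{2j}$ and the other entries vanish.
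\end{remark}

\begin{remark}
For $\sigma$-finite $\cM$, the last assertion of Theorem~\ref{thm-B} can also be deduced from decomposability by Boffy's theorem \cite{Bof26}. In the other direction, \cite{Arh26b} shows that every completely isometric copy of a rectangular $\Lp^p$-space in $\Lp^p(\cM)$ is the range of a contractively decomposable projection. The problem of Arazy and Friedman on projections that are only contractive is not addressed here, since Lemma~\ref{lem-symmetry} requires rows and columns of length two.
\end{remark}

\end{document}
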